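\documentclass[12pt]{amsart}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[colorlinks=true,linkcolor=magenta,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{Assum}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^n}
\newcommand{\Euc}{\mathbb{R}^{n+1}}
\newcommand{\n}{\bar{\nabla}}
\DeclareMathOperator{\capa}{Cap}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title{The capacitary Gauss curvature flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
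We consider convex hypersurfaces moving by their Gauss curvature divided by the squared gradient of their electrostatic potential, with an arbitrary smooth anisotropy. This nonlocal flow was introduced by Crasta and Fragal\`a, who left its long-time existence open. We prove that, in Euclidean space of any dimension at least three, the solution stays smooth and strictly convex until it shrinks to a point. For even data, the normalized flow subconverges smoothly to a solution of the logarithmic Minkowski problem for capacity. In the isotropic case, origin-symmetric bodies shrink to round points.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $n\geq 2$ and let $K\subset\Euc$ be a convex body with support function $h$. The equilibrium potential of $K$ is the solution of
\[
\Delta u=0~\hbox{in}~\Euc\setminus K,\quad u=1~\hbox{on}~K,\quad u\to0~\hbox{at infinity},
\]
and the capacity of $K$ is $\capa(K)=\int|Du|^2dx$. We call $K$ smooth and strictly convex if $\partial K$ is smooth and has positive Gauss curvature $\mathcal{K}$. In this case we use the Gauss map $\nu$ to identify functions on $\partial K$ with functions on $\Sp$, and we put
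\[
g=|Du|\big|_{\partial K},\quad \sigma_n=\frac1{\mathcal{K}},\quad d\mu_K=g^2\sigma_n\,d\theta.
\]
The capacitary measure $\mu_K$ is to capacity what the surface area measure is to volume. By the formulas of Poincar\'e and Hadamard (see \cite{Jerison}),
\begin{equation}\label{hadamard}
(n-1)\capa(K)=\int_{\Sp}h\,d\mu_K,\quad \frac{d}{dt}\capa(K_t)=\int_{\Sp}\partial_th\,d\mu_{K_t}.
\end{equation}

The problem of prescribing $\mu_K$ was solved by Jerison \cite{Jerison}, and uniqueness is due to Caffarelli, Jerison and Lieb \cite{CJL}. Its logarithmic version is the analogue of the logarithmic Minkowski problem \cite{BLYZ}. Given a smooth $f:\Sp\to(0,\infty)$, one looks for a convex body with
\begin{equation}\label{logM}
hg^2\sigma_n=\zeta f\quad\hbox{for some constant}~\zeta>0.
\end{equation}

Without the factor $g^2$, equation \eqref{logM} describes the self-similar solutions of the Gauss curvature flow, which is Firey's model of a stone worn by the sea \cite{Firey}. That flow contracts smooth, strictly convex bodies to points \cite{Tso,Andrews00}, and the points are round when $f$ is constant \cite{Andrews99,GuanNi,BCD}. See \cite{ChouWang} for the use of such flows in the Minkowski problem.

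Crasta and Fragal\`a \cite{CF1} proposed variants of Firey's model in which volume is replaced by capacity, torsional rigidity or the first Dirichlet eigenvalue. Assuming that a smooth global solution exists, they studied the final shape of the stone. In \cite{CF2} they constructed time-discrete flows of origin-symmetric bodies, and recorded the existence of global solutions to the flows themselves as an open problem \cite[Sec.~1.2]{CF2}. Here we solve this problem for capacity.

\section{Results}
\subsection{Long-time existence}
We look for smooth, strictly convex bodies $K_t$ whose boundaries move according to
\begin{equation}\label{F-param}
\partial_tx=-f(\nu)\frac{\mathcal{K}}{g^2}\nu,
\end{equation}
where $g(\cdot,t)$ is computed from the equilibrium potential of $K_t$. In terms of support functions,
\begin{equation}\label{flow}
\partial_th=-V,\quad V:=\frac{f}{g^2\sigma_n}.
\end{equation}
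By \eqref{hadamard}, the capacity decreases at the constant rate $\int f\,d\theta$. Hence no solution can live beyond the time
\[
T:=\frac{\capa(K_0)}{\int_{\Sp}f\,d\theta}.
\]

\begin{theorem}\label{main1}
Suppose
\begin{enumerate}
\item $n\geq2$ and $f:\Sp\to(0,\infty)$ is smooth,
\item $K_0\subset\Euc$ is a smooth, strictly convex body.
\end{enumerate}
Then \eqref{F-param} has a unique smooth, strictly convex solution on $[0,T)$ starting from $K_0$, and $K_t$ converges to a point as $t\to T$.
\end{theorem}

\begin{remark}~
\begin{enumerate}
\item No symmetry of $f$ or $K_0$ is required.
\item The function $g$ blows up at edges and vertices, so it is not controlled by the inner and outer radii of $K_t$. This is the obstacle identified in \cite{CF2}.
\item If $K\subset L$ touch at a point, then $g_K\geq g_L$ there. Thus the factor $g^{-2}$ slows down the inner body, and the usual proofs of the comparison principle and of Tso's speed estimate \cite{Tso} do not apply.
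\item We do not treat torsional rigidity or the eigenvalue.
\end{enumerate}
\end{remark}

\subsection{The normalized flow}
Put $\lambda(t)=(1-t/T)^{\frac1{n-1}}$. The bodies $\tilde K_t=K_t/\lambda(t)$ have constant capacity. In the time variable $\tau=-\log\lambda$ their support functions satisfy
\begin{equation}\label{nf}
\partial_\tau h=h-\zeta\frac{f}{g^2\sigma_n},\quad \zeta=(n-1)T.
\end{equation}
This is the form of the flow stated in \cite{CF2}. By Theorem \ref{main1}, it exists for all $\tau\geq0$.

\begin{theorem}\label{main2}
In addition to the assumptions of Theorem \ref{main1}, suppose
\begin{enumerate}
\item $f$ is even,
\item $K_0$ is origin-symmetric.
\end{enumerate}
Then every sequence of times $\tau_i\to\infty$ has a subsequence along which the solution of \eqref{nf} converges in $C^\infty$ to an origin-symmetric, smooth, strictly convex solution of \eqref{logM}. If $f$ is constant, then the whole flow converges in $C^\infty$ to a ball.
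\end{theorem}

\begin{remark}~
\begin{enumerate}
\item For the time-discrete flow, subconvergence in the Hausdorff distance was proved in \cite[Thm.~1]{CF2}. The existence of even solutions of \eqref{logM} is due to that paper, which also shows that they need not be unique \cite[Thm.~4]{CF2}.
\item The last statement uses the following result of \cite{CF1}; see also \cite[Sec.~1.1]{CF2}: for constant $f$, the only origin-symmetric, smooth, strictly convex solutions of \eqref{logM} are balls.
\end{enumerate}
\end{remark}

\subsection{A priori estimates}
Both theorems rest on an estimate in which the regularity of the initial body plays no role.

\begin{Assum}\label{assum}
Suppose $K_t$, $t\in[T_0,T^*)$, is a smooth, strictly convex solution of \eqref{F-param}, and that for some $r,R,d>0$,
\begin{enumerate}
\item $B_r\subset K_t\subset B_R$ for all $t$,
\item there are times $T_0<T_1<\dots<T_{12}<T^*$ with
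\[
T_{j+1}-T_j\geq d,\quad h(\cdot,T_j)-h(\cdot,T_{j+1})\geq d.
\]
\end{enumerate}
\end{Assum}

\begin{theorem}\label{apriori}
Under Assumption \ref{assum}, on $[T_{12},T^*)$ the principal curvatures are bounded above and below by positive constants, and $\|h(\cdot,t)\|_{C^k}$ is bounded for each $k$. The bounds depend only on $n,f,r,R,d$ and $k$.
\end{theorem}

\section{The equilibrium potential}\label{sec:pot}
In this section $K$ is a smooth convex body with $B_r\subset K\subset B_R$. We write $w=w_K=1-u$, so that $w=0$ on $K$, and
\[
W(x,s)=\max_{\bar B(x,s)}w.
\]
The complement of $K$ is a Lipschitz domain with constants depending only on $n,r,R$. We use two classical facts about such domains \cite{JK}. Let $x$ be a boundary point and let $A$ be a point whose distances from $x$ and from the boundary are both comparable to $s$. If $w_1,w_2$ are positive and harmonic in the part of the domain in a large multiple of $B(x,s)$, and vanish on the boundary there, then in $B(x,s)$
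\[
w_1\leq Cw_1(A),\quad \frac{w_1}{w_2}\leq C\frac{w_1(A)}{w_2(A)}.
\]
These are the Carleson estimate and the boundary Harnack principle.

For $A\notin K$, let $k_A$ be the Poisson kernel of $\Euc\setminus K$, that is, the normal derivative on $\partial K$ of the Green function with pole $A$.

\begin{lemma}\label{pot}
There are $\alpha_0\in(0,1)$ and $c,C>0$, depending on $n,r,R$, with the following properties.
\begin{enumerate}
\item $W(z,s)\leq Cs^{\alpha_0}$ for $z\in K$ and $s>0$.
\item For $x\in\partial K$ and $0<s\leq s'$,
\[
\frac{W(x,s')}{s'}\leq C\frac{W(x,s)}{s},\quad c\min\{s,1\}\leq W(x,s)\leq Csg(x).
\]
\item If $x\in\partial K$, $H\leq1$, $\dist(A,K)\geq H/\Lambda$ and $|A-x|\leq\Lambda H$, then
\[
g(x)\leq C(\Lambda)H^{n-1}W(x,H)k_A(x).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
The first claim is the boundary H\"older estimate. For the second, note that $w$ is positive and harmonic in the half-space beyond the tangent plane at $x$. By the Herglotz representation, $w(x+s\nu)/s$ is non-increasing in $s$. It tends to $g(x)$ as $s\to0$, and by the Carleson estimate it is comparable to $W(x,s)/s$. For $s\geq 1$, both $w(x+s\nu)$ and $W(x,s)$ are comparable to $1$.

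For the third claim, apply the boundary Harnack principle in $B(x,cH)$ to $w$ and the Green function with pole $A$. By a Harnack chain, the latter is at least $c(\Lambda)H^{1-n}$ at $x+cH\nu$.
\end{proof}

Consider a cone $\mathcal{T}=\{q:q_{n+1}\leq\chi(q')\}$, where $q=(q',q_{n+1})$ and $\chi$ is Lipschitz and $1$-homogeneous. Let $p_{\mathcal{T}}$ be the positive homogeneous harmonic function outside $\mathcal{T}$ that vanishes on $\partial\mathcal{T}$ and has positive degree $a(\mathcal{T})$. This degree is determined by the first Dirichlet eigenvalue of $\Sp\setminus\mathcal{T}$. In particular, it is continuous with respect to the Lipschitz norm of $\chi$. It equals $1$ for a half-space.

\begin{lemma}\label{cones}
With constants depending on $\mathcal{T}$ and $\varrho>0$, we have:
\begin{enumerate}
\item If $z+(\mathcal{T}\cap B_\varrho)\subset K$, then $W(z,s)\leq Cs^{a(\mathcal{T})}$.
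\item If $K\cap B(z,\varrho)\subset z+\mathcal{T}$, then for $0<s\leq s'\leq\varrho/2$,
\[
w(z+s'e_{n+1})\leq C(s'/s)^{a(\mathcal{T})}w(z+se_{n+1}).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Let $z=0$. In the first case, $w$ is at most the harmonic measure of $\partial B_\varrho$ in $B_\varrho\setminus\mathcal{T}$. In the second case, by Harnack's inequality, $w$ is at least $cw(s'e_{n+1})$ times the harmonic measure in $B_{3s'/2}\setminus\mathcal{T}$ of a spherical cap of fixed aperture about the axis. Now compare these harmonic measures with $p_{\mathcal{T}}$ by the boundary Harnack principle.
\end{proof}

The next lemma is a form of Jerison's homothety argument \cite[Sec.~6]{Jerison}.

\begin{lemma}\label{homothety}
For $x,z\in K$, $\delta\in(0,1]$ and $0<s\leq R$,
\[
W(z+\delta(x-z),\delta s)\leq3W(z,3R\delta)W(x,s).
\]
\end{lemma}
\begin{proof}
The body $K'=z+\delta(K-z)$ lies in $K\cap \bar B(z,2R\delta)$. Hence $w_{K'}\geq1-(2/3)^{n-1}\geq1/3$ on $\partial B(z,3R\delta)$. By the maximum principle, $w_K\leq3W(z,3R\delta)w_{K'}$ in $B(z,3R\delta)$. The claim follows from $w_{K'}(z+\delta(\xi-z))=w_K(\xi)$.
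\end{proof}

\section{Regularity estimates}\label{sec:reg}
In this section we prove Theorem \ref{apriori}. Here is an outline.

Step 1: We bound, from above and from below, the time that the hypersurface needs to move a distance $H$ at a given point. The bounds involve the volume of a section of height $H$ and the size of $w$ at scale $H$.

Step 2: Sections at a corner are much smaller than sections on its sides, so a corner moves much faster than its sides. This is incompatible with convexity unless the sections are collapsing, which cannot happen at most scales. We deduce a $C^{1,\beta}$ estimate, and in a similar way a modulus of strict convexity. Hence $g$ is H\"older continuous on $\Sp\times[T_8,T^*)$.

Step 3: H\"older continuity of $g$ in time yields upper and lower bounds on the speed.

Step 4: A blow-up argument gives the curvature bounds.

Steps 1 and 2 are in the spirit of Daskalopoulos and Savin \cite{DS}, who used the geometry of sections to prove $C^{1,\beta}$ regularity for parabolic Monge--Amp\`ere equations with a coefficient between two positive constants. Our coefficient is not known to be bounded. It may also change rapidly in time because of the motion of other parts of the body.

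\subsection{Notions and notation}
Assumption \ref{assum} is in force throughout. Constants $c,C$ depend on $n,f,r,R,d$ and on the parameters in the statement being proved. We write $a\simeq b$ for $cb\leq a\leq Cb$.

Choose any orthonormal coordinates in $\Euc$. Let $\gamma_t$ be the gauge function of $K_t$, and for $y\in\R^n$ put
\[
v(y,t)=\gamma_t(y,1),\quad X(y,t)=\frac{(y,1)}{v(y,t)}\in\partial K_t.
\]
The function $v$ is convex and $\frac1r$-Lipschitz in $y$, increasing in $t$, and comparable to $1+|y|$. All points $y$ used below lie in a ball of controlled radius. There we have
\begin{equation}\label{eq-v}
g^2\partial_tv\simeq\det D^2v,\quad \partial_tv\,dy\simeq V\,dA,
\end{equation}
where $g$, $V$ and the area element $dA$ are taken at $X(y,t)$. Indeed, $\partial_tv=vV/h$. Moreover, $\gamma_t$ is the support function $h^\circ$ of the polar body, and the identity $h^{n+2}\sigma_n\cdot(h^\circ)^{n+2}\sigma_n^\circ=1$ gives $\det D^2v\simeq\mathcal{K}$. We also have
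\begin{equation}\label{moved}
v(0,t)-v(0,T_j)\geq c\quad\hbox{for}~t\geq T_{j+1}.
\end{equation}

For $0<H\leq 1$ define the symmetric section
\[
M(y,t,H)=\{q\in\R^n:v(y+q,t)+v(y-q,t)-2v(y,t)\leq H\}.
\]
It is an origin-symmetric convex body with $B_{cH}\subset M\subset B_C$, and $M(y,t,kH)\subset kM(y,t,H)$ for $k\geq1$. If $Z$ is an origin-symmetric convex body, $|e|=1$ and $Z\cap\R e=[-\ell e,\ell e]$, then projecting along $e$ shows that
\begin{equation}\label{vol}
|\conv(Z\cup[-\rho e,\rho e])|\geq c\frac\rho\ell|Z|.
\end{equation}

Once a scale $H$ is fixed, we set
\[
\Gamma_t(y)=\frac{W_t(X(y,t),H)}{H}.
\]
By Lemma \ref{pot}, $g(X(y,t))\geq c\Gamma_t(y)\geq c$.

\begin{definition}
Let $\Lambda\geq1$ and $0<\alpha\leq1$.
\begin{enumerate}
\item The decay condition $(D_\alpha)$ holds at time $t$ if $W_t(z,s)\leq\Lambda s^\alpha$ for all $z\in K_t$ and $s>0$.
\item The growth condition $(G_a)$ holds at $(y,t,H)$ if
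\[
W_t(X(y,t),s)\leq\Lambda(s/H)^aW_t(X(y,t),H)\quad\forall s\geq H.
\]
\end{enumerate}
\end{definition}
By Lemma \ref{pot}, $(D_{\alpha_0})$ and $(G_1)$ always hold.

\begin{lemma}\label{weight}
Suppose $(D_\alpha)$ holds at time $t$ and $(G_a)$ holds at $(y,t,H)$, where $a\geq\alpha$. If $y_\delta=(1-\delta)z+\delta y$, $0<\delta\leq1$, and
\[
(1-\delta)v(z,t)+\delta v(y,t)\leq v(y_\delta,t)+\Lambda H,
\]
then $\Gamma_t(y_\delta)\leq C\delta^{\alpha-a}\Gamma_t(y)$.
\end{lemma}
\begin{proof}
We suppress $t$. The point
\[
\frac{(y_\delta,1)}{(1-\delta)v(z)+\delta v(y)}=X(z)+\delta'(X(y)-X(z)),\quad\delta'\simeq\delta,
\]
is within distance $CH$ of $X(y_\delta)$. Therefore the ball of radius $C_1H$ about it contains $B(X(y_\delta),H)$ for some $C_1\geq1$. If $C_1H/\delta'\leq R$, then Lemma \ref{homothety} gives
\[
W(X(y_\delta),H)\leq C\delta^\alpha W(X(y),C_1H/\delta')\leq C\delta^{\alpha-a}W(X(y),H).
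\]
Otherwise $\delta\leq CH$. In that case we use $\Gamma(y_\delta)\leq CH^{\alpha-1}$ and $\Gamma(y)\geq cH^{a-1}$; the latter is $(G_a)$ with $s=1$.
\end{proof}

\subsection{Crossing times}
\begin{lemma}\label{slow}
Suppose $v(y,t_2)-v(y,t_1)=H$. Let $Z\subset M(y,t_2,4H)$ be an origin-symmetric convex body. Then
\[
\int_{t_1}^{t_2}\Big(\min_{y+Z}\Gamma_t\Big)^{-2}dt\geq c|Z|^2H^{1-n}.
\]
\end{lemma}
\begin{proof}
Subtract from $v$ the affine function tangent to $v(\cdot,t_2)$ at $y$. For $t\in[t_1,t_2]$ we then have $v\leq4H$ on $y+Z$ and $v(y,t)\geq-H$. By convexity, $v\geq-6H$ on $y+Z$. Hence $Dv(\cdot,t)$ maps $y+\frac12Z$ into $CHZ^\circ$, and
\[
\int_{y+\frac12Z}\det D^2v\leq\frac{CH^n}{|Z|}.
\]
On $y+\frac1{10}Z$ we have $v(\cdot,t_1)\leq-H/2$ and $v(\cdot,t_2)\geq0$. The claim follows by integrating $\partial_tv\leq C\Gamma_t^{-2}\det D^2v$ over $(y+\frac1{10}Z)\times[t_1,t_2]$.
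\end{proof}

For the opposite inequality we have no pointwise upper bound on $g$. We use the monotonicity of the Green function in its place.

\begin{lemma}\label{fast}
Suppose $t_1<t_2$ and $v(y,t_2)-v(y,t_1)\leq5H$. Suppose that for all $t\in[t_1,t_2]$ we have $(D_\alpha)$, and $(G_{\alpha+1/4})$ at $(y,t,H)$. Then
\[
\int_{t_1}^{t_2}\Gamma_t(y)^{-2}dt\leq C|M(y,t_1,H)|^2H^{1-n}.
\]
\end{lemma}
\begin{proof}
The graph of $v(\cdot,t_1)$ contains no line. By Caffarelli's lemma on centered sections \cite{Caffarelli}, there is an affine function $l$ with $l(y)=v(y,t_1)+6H$ such that $E=\{v(\cdot,t_1)\leq l\}$ is bounded and has centroid $y$. Since $y-E\subset n(E-y)$,
\[
l-v(\cdot,t_1)\leq CH,\quad B_{cH}\subset E-y\subset CM(y,t_1,H).
\]
Put $U=l-v(\cdot,t)$ and $E_t=\{U\geq0\}\subset E$. Then $U(y)\geq H$ for $t\in[t_1,t_2]$. For $z\in E_t$, let $\delta(z)$ be the largest $\delta\in[0,1]$ with $z\in\delta y+(1-\delta)E_t$.

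First, we have the weighted Aleksandrov estimate
\begin{equation}\label{aleks}
H^n\leq C|E_t|\int_{E_t}\delta^{1/2}\det D^2v,
\end{equation}
which is due to Jerison \cite{Jerison}. We recall the proof. By affine invariance, assume $B_1\subset E_t\subset B_n$. Then $\delta\geq c\varrho$, where $\varrho=\dist(\cdot,\partial E_t)$. Let $z_1$ maximize $U^n/\varrho^{1/2}$. On $E'=\{U\geq U(z_1)/2\}$ we have $\varrho\geq4^{-n}\varrho(z_1)$. Aleksandrov's maximum principle on $E'$ gives
\[
\frac{U(z_1)^n}{\varrho(z_1)^{1/2}}\leq C\varrho(z_1)^{1/2}\int_{E'}\det D^2v\leq C\int_{E'}\varrho^{1/2}\det D^2v,
\]
and \eqref{aleks} follows. By Lemma \ref{weight}, $\delta^{1/2}\Gamma_t^2\leq C\Gamma_t(y)^2$ on $E_t$. Therefore
\begin{equation}\label{aleks2}
\frac{H^n}{\Gamma_t(y)^2}\leq C|E|\int_{E_t}\frac{\det D^2v}{\Gamma_t^2}.
\end{equation}

Second, cover $E$ by at most $C|E|H^{-n}$ balls $B(y_i,H)$ with $y_i\in E$, and put $A_i=(1+H)X(y_i,t_1)$. Then $\dist(A_i,K_t)\geq rH$ for $t\geq t_1$, and $|A_i-X(z,t)|\leq CH$ for $z\in E_t\cap B(y_i,H)$. Let $\mathcal{R}_i(t)$ be the value at $A_i$ of the regular part of the Green function of $\Euc\setminus K_t$ with pole $A_i$. By the maximum principle and Hadamard's formula,
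\[
-CH^{1-n}\leq\mathcal{R}_i\leq0,\quad\mathcal{R}_i'=\int_{\partial K_t}k_{A_i}^2V\,dA.
\]
By \eqref{eq-v} and Lemma \ref{pot}(3),
\[
\int_{E_t\cap B(y_i,H)}\frac{\det D^2v}{\Gamma_t^2}\leq CH^{2n}\mathcal{R}_i'(t).
\]
Integrating in time and summing over $i$, we obtain
\[
\int_{t_1}^{t_2}\int_{E_t}\frac{\det D^2v}{\Gamma_t^2}\,dt\leq CH|E|.
\]
Together with \eqref{aleks2}, this proves the lemma.
\end{proof}

\subsection{Corners}
For a unit vector $e\in\R^n$, define the slope at scale $H$ by
\[
b_e(H,t)=\inf_{s>0}\frac{v(se,t)-v(0,t)+H}{s}.
\]
It is non-decreasing in $H$ and $\frac1r$-Lipschitz in $e$, and $|b_e|\leq\frac1r$.

Fix $j$, a time $t_*\in[T_{j+1},T^*)$, numbers $H_0\in(0,1]$ and $\Omega_0\in\R$, and a set $\mathcal{N}=-\mathcal{N}$ of $N$ unit vectors. Put
\[
\Omega(H,t)=\sum_{e\in\mathcal{N}}b_e(H,t)-\Omega_0.
\]
We call $(H,t)$ \emph{admissible} if
\[
0<H\leq H_0,\quad T_j\leq t\leq t_*,\quad v(0,t_*)-v(0,t)\leq H.
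\]

\begin{proposition}\label{corner}
Suppose $(D_\alpha)$ holds on $[T_j,T^*)$. Suppose that for every admissible $(H,t)$ with $\Omega(H,t)>0$,
\begin{enumerate}
\item $\Omega(H,t)\leq b_e(H,t)+b_{-e}(H,t)$ for all $e\in\mathcal{N}$,
\item $(G_{\alpha+1/4})$ holds at $(0,t,H)$.
\end{enumerate}
Then $\Omega(H,t_*)\leq CH^{\beta/2}$ for all $H\leq H_0$. Apart from the standing data, $\beta>0$ and $C$ depend only on $\alpha,\Lambda,N,H_0$.
\end{proposition}
\begin{proof}
Let $\beta\leq\frac1{16N}$. The constants $c,C$ in this proof do not depend on $\beta$. Put $m(H,t)=|M(0,t,H)|$ and
\[
\Phi(H,t)=\Omega(H,t)H^{-\beta}m(H,t)^{\frac\beta{2n}}.
\]
Fix $H_*>0$, and let $\bar\Phi<\infty$ be the supremum of $\Phi$ over admissible pairs with $H\geq H_*$. Since $m\geq cH^n$, it is enough to bound $\bar\Phi$ independently of $H_*$.

Suppose $\bar\Phi$ is large, and take such a pair $(H,t_2)$ with $\Phi(H,t_2)\geq2^{-\beta}\bar\Phi$. Write $\Omega,b_e,M$ for $\Omega(H,t_2)$, $b_e(H,t_2)$, $M(0,t_2,H)$, and set
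\[
\rho=\frac{H}{4\beta\Omega}.
\]
We have $c\bar\Phi H^\beta\leq\Omega\leq2/r$. Thus $H$ and $\rho$ are as small as we like once $\bar\Phi$ is large in terms of $\beta$. In particular, we may assume that $\rho\leq1$, and that $6H$ is less than both $H_0$ and the constant in \eqref{moved}. We show that this is impossible for small $\beta$.

\emph{The sides are flat.} By the choice of $(H,t_2)$,
\[
\Omega(2H,t_2)\leq4^\beta\Omega<(1+2\beta)\Omega.
\]
So for each $e\in\mathcal{N}$ there is $s_e>0$ with
\[
\frac{v(s_ee,t_2)-v(0,t_2)+2H}{s_e}\leq b_e+2\beta\Omega.
\]
The definition of $b_e$ forces $s_e\geq2\rho$. Put $v_e(s,t)=v(se,t)-v(0,t_2)-b_es$. By convexity,
\begin{equation}\label{flat}
|v_e(s,t_2)|\leq H\quad\hbox{for}~0\leq s\leq2\rho.
\end{equation}

\emph{The section does not collapse.} Consider a time $t\in[T_j,t_2]$ with
\begin{equation}\label{stop}
\max_{e\in\mathcal{N}}\big(v(\rho e,t_2)-v(\rho e,t)\big)\leq H.
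\end{equation}
Then $v_e(0,t)\leq0$, $v_e(\rho,t)\geq-2H$ and $v_e(2\rho,t)\leq H$. By convexity,
\[
v_e(s,t)\geq-5H\quad\hbox{for}~s\leq\rho,\quad v_e(s,t)\geq-\frac{2H}{\rho}s\quad\hbox{for}~s\geq\rho.
\]
Hence $v(0,t_2)-v(0,t)\leq5H$, the pair $(6H,t)$ is admissible, and $b_e(6H,t)\geq b_e-8\beta\Omega$. It follows that
\[
\Omega(6H,t)\geq(1-8N\beta)\Omega>0.
\]
By \eqref{moved}, the inequality \eqref{stop} fails at $t=T_j$. Let $t_1$ be the time at which it is an equality. From $\Phi(6H,t_1)\leq2^\beta\Phi(H,t_2)$ we get
\[
\left(\frac{m(6H,t_1)}{|M|}\right)^{\frac\beta{2n}}\leq\frac{12^\beta}{1-8N\beta},\quad\hbox{and so}\quad m(6H,t_1)\leq C|M|.
\]
By assumption (2) and Lemma \ref{pot}(2), $(G_{\alpha+1/4})$ holds at $(0,t,H)$ for $t\in[t_1,t_2]$, with a larger constant. Lemma \ref{fast} gives
\begin{equation}\label{upper}
\int_{t_1}^{t_2}\Gamma_t(0)^{-2}dt\leq C|M|^2H^{1-n}.
\end{equation}

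\emph{The sides are slow.} Let $e$ attain the maximum in \eqref{stop} at time $t_1$, and write $M\cap\R e=[-\ell e,\ell e]$. By the definition of $b_{\pm e}$ we have $H\geq(b_e+b_{-e})\ell-2H$. Assumption (1) therefore gives
\[
L:=\frac\rho\ell\geq\frac1{12\beta}>1.
\]
Put $y_1=\rho e$ and $Z=\frac14M+\frac14[-\rho e,\rho e]$. By \eqref{vol}, $|Z|\geq cL|M|$. For $q\in M$ and $|s|\leq\rho/4$, write
\[
y_1\pm(\tfrac14q+se)=\tfrac14(\pm q)+\tfrac34\cdot\tfrac43(\rho\pm s)e.
\]
Convexity and \eqref{flat} then show that $Z\subset M(y_1,t_2,4H)$.

Let $y\in y_1+Z$. Then $y\in2LM$, so $z=-y/(2L)\in M$ and $0=(1-\delta)z+\delta y$ with $\delta\geq1/(3L)$. Let $l$ be the affine function tangent to $v(\cdot,t_2)$ at $y_1$. The function $v(\cdot,t_2)-l\geq0$ is at most $3H$ at the origin by \eqref{flat}, hence at most $7H$ on $M$. It is at most $4H$ on $y_1+Z$. For $t\in[t_1,t_2]$ we have $v(\cdot,t)\leq v(\cdot,t_2)$ and $v(0,t)\geq l(0)-5H$. Therefore
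\[
(1-\delta)v(z,t)+\delta v(y,t)\leq v(0,t)+12H.
\]
Lemma \ref{weight} with $a=1$ gives $\Gamma_t(0)\leq CL^{1-\alpha}\Gamma_t(y)$. By Lemma \ref{slow},
\[
\int_{t_1}^{t_2}\Gamma_t(0)^{-2}dt\geq cL^{2\alpha-2}|Z|^2H^{1-n}\geq cL^{2\alpha}|M|^2H^{1-n}.
\]
Comparing with \eqref{upper}, we find $(12\beta)^{-2\alpha}\leq C$. This is false for small $\beta$.
\end{proof}

The growth assumption in Proposition \ref{corner} is automatic only when $\alpha\geq3/4$. We reach this exponent in finitely many steps.

\begin{lemma}\label{improve}
If $\alpha<3/4$ and $(D_\alpha)$ holds on $[T_j,T^*)$, then $(D_{\alpha+1/8})$ holds on $[T_{j+1},T^*)$, with a constant depending only on $\alpha,\Lambda$ and the standing data.
\end{lemma}
\begin{proof}
Otherwise there are solutions $K^i_t$ satisfying the hypotheses with the same constants, times $t_i\geq T^i_{j+1}$, points $z_i\in K^i_{t_i}$ and radii $s_i\to0$ with
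\begin{equation}\label{bad}
W^i_{t_i}(z_i,s_i)\geq is_i^{\alpha+1/8}.
\end{equation}
Along a subsequence, $K^i_{t_i}\to K_*$ and $z_i\to x_0\in\partial K_*$. Choose coordinates with $x_0=|x_0|e_{n+1}$. Let $v_*$ correspond to $K_*$, and let $b^*(q')$ be its one-sided derivative at $0$ in the direction $q'$. Define
\[
\mathcal{T}_\ep=\{q:q_{n+1}\leq-|x_0|b^*(q')+\ep|q'|\}.
\]
Then $\mathcal{T}_0$ is the tangent cone of $K_*$ at $x_0$.

For $\ep<0$ and small $\varrho$, the compact set $x_0+(\mathcal{T}_\ep\cap\partial B_\varrho)$ lies in the interior of $K_*$. By convexity, $z_i+(\mathcal{T}_\ep\cap B_\varrho)\subset K^i_{t_i}$ for large $i$. By \eqref{bad} and Lemma \ref{cones}(1), $a(\mathcal{T}_\ep)\leq\alpha+1/8$. Letting $\ep\to0$, we get $a(\mathcal{T}_0)\leq\alpha+1/8<1$. In particular $b^*$ is not linear. Now fix $\ep>0$ with
\[
a(\mathcal{T}_\ep)\leq\alpha+\tfrac14.
\]

The sum $b^*(e)+b^*(-e)$ vanishes only on a proper subspace. Given a small $\eta>0$, take a finite symmetric $\eta$-net $\mathcal{N}$ of $\mathbb{S}^{n-1}$ that avoids this subspace. Choose $0<\omega\leq\eta/N$ with
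\[
(3N+1)\omega\leq\min_{e\in\mathcal{N}}\big(b^*(e)+b^*(-e)\big),\quad\hbox{and put}\quad\Omega_0=\sum_{e\in\mathcal{N}}b^*(e)-\omega.
\]
We check the assumptions of Proposition \ref{corner} for the $i$-th solution with $t_*=t_i$. For admissible $(H,t)$ and any $s>0$,
\[
b_e(H,t)\leq\frac{v(se,t_i)-v(0,t_i)+2H_0}{s}.
\]
Fix $s$ small, then $H_0$ small, and take $i$ large. Then $b_e(H,t)\leq b^*(e)+\omega$ on $\mathcal{N}$. If also $\Omega(H,t)>0$, it follows that
\[
\Omega(H,t)\leq(N+1)\omega,\quad b_e(H,t)\geq b^*(e)-N\omega\quad\hbox{on}~\mathcal{N}.
\]
This gives assumption (1). It also gives $b_e(H,t)\geq b^*(e)-C\eta$ for all unit vectors $e$, that is,
\[
v(y,t)\geq v(0,t)-H+b^*(y)-C\eta|y|\quad\forall y\in\R^n.
\]
Put $\kappa=(v(0,t)-H)^{-1}$. By the homogeneity of $\gamma_t$,
\[
x_{n+1}\leq\kappa\big(1-b^*(x')+C\eta|x'|\big)\quad\hbox{on}~K^i_t\cap\{x_{n+1}>0\}.
\]
For $H_0$ small and $i$ large, $\kappa$ is close to $|x_0|$. If $\eta$ was chosen small in terms of $\ep$, we conclude that
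\[
K^i_t\cap B(\kappa e_{n+1},r)\subset\kappa e_{n+1}+\mathcal{T}_\ep.
\]
Since $0\leq\kappa-|X(0,t)|\leq CH$, Lemma \ref{cones}(2) and the Carleson estimate give assumption (2), uniformly in $i$.

Hence $\Omega(H,t_i)\leq CH^{\beta/2}$ with constants independent of $i$. On the other hand, for fixed $H$ we have $\liminf_ib_e(H,t_i)\geq b^*(e)$. Thus $\omega\leq CH^{\beta/2}$ for all small $H$, a contradiction.
\end{proof}

From now on, $\beta\in(0,1)$ denotes an exponent depending only on the standing data. It may decrease from one occurrence to the next.

\begin{corollary}\label{C1}
For $t\geq T_7$ the hypersurfaces $\partial K_t$ are uniformly $C^{1,\beta}$. The functions $w_{K_t}$ are uniformly $C^{1,\beta}$ on the closure of $\Euc\setminus K_t$. In particular, $g\simeq1$ and $\Gamma_t\simeq1$.
\end{corollary}
\begin{proof}
After at most six applications of Lemma \ref{improve}, $(D_{3/4})$ holds on $[T_6,T^*)$. Since $(G_1)$ always holds, Proposition \ref{corner} applies with $\mathcal{N}=\{e,-e\}$ and $\Omega_0=0$. Put $p=Dv(0,t_*)$. As $b_{-e}\geq-\langle p,e\rangle$, we obtain
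\[
b_e(H,t_*)<\langle p,e\rangle+CH^{\beta}.
\]
So there is $s$ with $v(se,t_*)-v(0,t_*)-s\langle p,e\rangle+H\leq CsH^\beta$. Necessarily $s\geq H/C$. By convexity,
\[
0\leq v(y,t_*)-v(0,t_*)-\langle p,y\rangle\leq C|y|^{1+\beta}
\]
for small $|y|$. The coordinates were arbitrary, so this holds at every point of the convex hypersurface $\partial K_{t_*}$, and the first claim follows. The second is the boundary $C^{1,\beta}$ estimate for harmonic functions \cite[Sec.~8.11]{GT}.
\end{proof}

\subsection{Flat pieces}
\begin{lemma}\label{strict}
For $t\geq T_8$, each cap $K_t\cap\{\langle x,\theta\rangle\geq h(\theta,t)-H\}$ has diameter at most $CH^\beta$.
\end{lemma}
\begin{proof}
Fix $t_*\geq T_8$. By \eqref{moved}, for $H\leq H_0$ small there is $t(H)\geq T_7$ with $v(0,t(H))=v(0,t_*)-H$. Put
\[
S(q,t)=v(q,t)+v(-q,t)-2v(0,t_*),
\]
and
\[
M_H=\{q:S(q,t(H))\leq H\}=M(0,t(H),3H).
\]
These sets increase with $H$, and $M(0,t_*,H)\subset M_H$. Fix a unit vector $e$ and write $M_H\cap\R e=[-\rho(H)e,\rho(H)e]$. We claim that for $0<\eta<1$,
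\begin{equation}\label{dichotomy}
\rho(4H)\leq(1+\eta)\rho(H)\quad\Rightarrow\quad|M_{4H}|\geq\frac c\eta|M_H|.
\end{equation}

Let $\rho=\rho(H)$, $t_2=t(H)$, $t_1=t(2H)$ and $S_1(s)=S(se,t_1)$. The convex function $S_1$ satisfies
\[
S_1\geq-4H,\quad S_1(\rho)\leq H,\quad S_1((1+\eta)\rho)\geq4H.
\]
Therefore
\[
S_1(\rho+4\eta\rho)+S_1(\rho-4\eta\rho)-2S_1(\rho)\geq12H-5H.
\]
So for one of the two points $y=\pm\rho e$, the set $M'=M(y,t_1,H)$ meets $\R e$ in a segment of half-length at most $4\eta\rho$. Moreover,
\[
v(y,t_2)-v(y,t_1)\leq S(\rho e,t_2)-S_1(\rho)\leq5H.
\]
We apply Lemma \ref{slow} at $0$ and Lemma \ref{fast} at $y$, with $\alpha=3/4$. Since $\Gamma_t\simeq1$,
\[
c|M_H|^2H^{1-n}\leq t_2-t_1\leq C|M'|^2H^{1-n}.
\]
Writing $\pm\frac12q=\frac12(y\pm q)+\frac12(-y)$, we see that $\frac12M'\subset M_{2H}$. Also $\pm\rho e\in M_{2H}$. By \eqref{vol}, $|M_{2H}|\geq\frac c\eta|M'|$, and \eqref{dichotomy} follows.

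Fix $\eta$ with $c/\eta\geq4^{2n}$. Since $cH^n\leq|M_H|\leq C$, the left-hand inequality in \eqref{dichotomy} holds for at most $k/2+C$ of the scales $H=4^{-i}H_0$, $1\leq i\leq k$. Hence $\rho(H)\leq CH^\beta$. As $e$ was arbitrary,
\begin{equation}\label{diam}
M(0,t_*,H)\subset B_{CH^\beta}.
\end{equation}

Finally, let $x\pm q$ lie in a cap of $K_{t_*}$ of small height $H$. It suffices to treat $|q|\leq r/4$. Choose coordinates with $x=|x|e_{n+1}$, and let $l$ be the linear function tangent to $\gamma_{t_*}$ at $x$. Since $\gamma_{t_*}(x)\geq1-H/r$,
\[
0\leq(\gamma_{t_*}-l)(x\pm q)\leq2H/r,\quad|l(q)|\leq H/r.
\]
By the first inequality, $q'/R\in M(0,t_*,CH)$. By the second, $|q_{n+1}|\leq C(|q'|+H)$. Now use \eqref{diam}.
\end{proof}

\begin{corollary}\label{holder}
The function $F=f/g^2$ satisfies $F\simeq1$ and is uniformly H\"older continuous on $\Sp\times[T_8,T^*)$.
\end{corollary}
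\begin{proof}
Let $t\leq t'$ and $\ep=|\theta-\theta'|+|t-t'|^{\frac1{n+1}}$. Lemma \ref{slow} with $Z=B_{cH}$ shows that the Hausdorff distance between $K_t$ and $K_{t'}$ is at most $C\ep$. Let $x\in\partial K_t$ and $x'\in\partial K_{t'}$ have normals $\theta$ and $\theta'$. Both points lie in a cap of $K_t$ of height $C\ep$, so $|x-x'|\leq C\ep^\beta$. By the gradient bound and the maximum principle, $|w_{K_t}-w_{K_{t'}}|\leq C\ep$. By Corollary \ref{C1},
\[
\Big|g(\theta,t)-\frac{w_{K_t}(x+s\theta)}s\Big|\leq Cs^\beta,
\]
and similarly at $(\theta',t')$. Take $s=\ep^{\beta/2}$.
\end{proof}

\subsection{Speed and curvature}
We now regard \eqref{flow} as the equation $\partial_th=-F/\sigma_n$ with a given coefficient $F$. Maximum principle estimates for the speed would need a bound on $\partial_tF$. Instead, we freeze $F$ on short time intervals.

\begin{lemma}\label{speed}
We have $V\simeq1$ on $\Sp\times[T_{10},T^*)$.
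\end{lemma}
\begin{proof}
We need two facts about the flow $\partial_t\bar h=-\bar V=-F_0/\sigma_n$, where $F_0$ is smooth, positive and independent of time. First, smooth, strictly convex solutions exist until they shrink to a point \cite{Andrews00}. Second, if the solution starts at time $t_0$, then
\begin{equation}\label{harnack}
(t-t_0)^{\frac n{n+1}}\bar V(\theta,t)~\hbox{is non-decreasing in}~t.
\end{equation}
This is the Harnack inequality of Chow \cite{Chow} and Andrews \cite{Andrews94}. Indeed, with $r^{ij}$ the inverse of $\n_i\n_j\bar h+\delta_{ij}\bar h$, the function $P=\partial_t\log\bar V$ satisfies
\[
\partial_tP\geq r^{ij}(\bar V\n_i\n_jP+2\n_i\bar V\n_jP)+(1+\tfrac1n)P^2.
\]

Fix $t_*\geq T_{10}$. For $t>t_*$, replace $h$ by the solution with the frozen coefficient $F(\cdot,t_*)$. By comparison with balls, this and all other frozen solutions below exist for a time at least $c$. The extended coefficient is still H\"older continuous in time. We claim that there are $\tau_0,\beta'>0$ such that for $\tau\leq\tau_0$ and $t\in[T_9,t_*+\tau_0]$,
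\begin{equation}\label{concave}
h(t-\tau)-h(t)\leq(1+C\tau^{\beta'})\big(h(t)-h(t+\tau)\big)\quad\hbox{on}~\Sp.
\end{equation}

To see this, put $\ell=\tau^{\frac2{2+\beta}}$ and $t_0=t-\ell$. Let $\bar h$ start from $h(t_0)$ with $F_0=F(\cdot,t_0)$. On $[t_0,t+\tau]$ we have $|F/F_0-1|\leq C\ell^\beta$. Comparing $h$ with the functions $\bar h(t_0+(1\pm C\ell^\beta)(\cdot-t_0))$ gives
\[
\bar h(t'+\eta)\leq h(t')\leq\bar h(t'-\eta)\quad\hbox{for}~|t'-t|\leq\tau,\quad\eta=C\ell^{1+\beta}.
\]
In view of \eqref{harnack},
\begin{align*}
h(t-\tau)-h(t)&\leq\int_{t-\tau-\eta}^{t+\eta}\bar V\leq(\tau+2\eta)(1+C\tau/\ell)\bar V(t+\eta),\\
h(t)-h(t+\tau)&\geq\int_{t+\eta}^{t+\tau-\eta}\bar V\geq(\tau-2\eta)(1-C\tau/\ell)\bar V(t+\eta).
\end{align*}
Since $\eta/\tau+\tau/\ell\leq C\ell^{\beta/2}$, this proves \eqref{concave} with $\beta'=\frac\beta{2+\beta}$.

Let $Q^\pm(\tau)=|h(t_*\pm\tau)-h(t_*)|/\tau$. By \eqref{concave} at $t=t_*\pm\tau$,
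\[
Q^+(\tau)\leq(1+C\tau^{\beta'})Q^+(2\tau),\quad Q^-(2\tau)\leq(1+C\tau^{\beta'})Q^-(\tau).
\]
Choose $\tau_1\in[\tau_0/2,\tau_0]$ such that $k=(t_*-T_9)/\tau_1$ is an integer. Taking the product over $\tau=2^{-i}\tau_1$ gives
\[
cQ^-(\tau_1)\leq V(t_*)\leq CQ^+(\tau_1)\leq C.
\]
The integer $k$ is bounded, because $T^*-T_0\leq\capa(B_R)/\int f\,d\theta$. Repeated use of \eqref{concave} therefore yields
\[
d\leq h(T_9)-h(t_*)\leq CQ^-(\tau_1).\qedhere
\]
\end{proof}

We will use the following theorem of Guti\'errez and Huang \cite{GH}. Let $\psi$ be smooth on $\R^n\times(-\infty,0]$ and convex in the first variable. Suppose $-\partial_t\psi\det D^2\psi=1$, and that $-\partial_t\psi$ lies between two positive constants. Then $\psi$ is the sum of a multiple of $t$ and a quadratic polynomial.

\begin{proof}[Proof of Theorem \ref{apriori}]
Extend $h$ to $\Euc$ by $1$-homogeneity, and put $\phi(p,t)=h((p,1),t)$ in any orthonormal coordinates. On $B_2\times[T_{10},T^*)$,
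\[
-\partial_t\phi\det D^2\phi=\hat F,\quad-\partial_t\phi\simeq1,\quad\det D^2\phi\simeq1,
\]
where $\hat F$ is uniformly H\"older continuous. The $C^{1,\beta}$ estimate for $\partial K_t$ says, by duality, that
\begin{equation}\label{dual}
\phi(p+q,t)+\phi(p-q,t)-2\phi(p,t)\geq c|q|^{1/\kappa}\quad\hbox{for}~|p|,|q|\leq1,
\end{equation}
with $\kappa=\beta/(1+\beta)$.

For $P=(p,t)\in B_1\times[T_{11}-d/2,T^*)$ and $\tau\leq d/2$, define
\[
\psi(q,s)=\frac1\tau\phi(p+Lq,t+\tau s)-l(q),\quad L=\sqrt\tau\,D^2\phi(P)^{-1/2},
\]
where the affine function $l$ is chosen so that $\psi$ and $D\psi$ vanish at $(0,0)$. Let $\mathcal{Q}_a=B_a\times(-a^2,0]$. Let $\tau(P)$ be the largest $\tau\leq d/2$ for which the parabolic $\beta$-H\"older seminorm of $D^2\psi$ on $\mathcal{Q}_1$ is at most $1/4$. For $\tau=\tau(P)$ we have $\frac12I\leq D^2\psi\leq\frac32I$ on $\mathcal{Q}_1$. By \eqref{dual}, $|L|\leq C\tau^\kappa$ when $\tau$ is small.

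We claim that $\tau(0,t)\geq c$ for $t\geq T_{11}$. Otherwise there is a sequence of solutions and points at which $\tau\to0$. Suppose that within distance $\tau(P)^{\kappa/2}$ of such a point $P$ there is a point $P'$, at the same or an earlier time, with $\tau(P')<\tau(P)/2$. Then replace $P$ by $P'$. The total displacement is small, and the process stops since each solution is smooth. We obtain points $P_i$ with $\tau_i=\tau(P_i)\to0$, and $\tau\geq\tau_i/2$ on backward neighborhoods which, after rescaling, exhaust $\R^n\times(-\infty,0]$. The rescaled functions satisfy
\[
-\partial_s\psi_i\det D^2\psi_i=F_i,\quad-\partial_s\psi_i\simeq1,\quad\det D^2\psi_i\simeq1,
\]
and along a subsequence $F_i$ tends to a positive constant in $C^\beta_{\rm loc}$.

The sections $S_k=\{\psi_i(\cdot,0)\leq k\}$, $k\geq1$, contain $B_1$ and lie in $B_{4k}$. Since $\det D^2\psi_i\simeq1$, Aleksandrov's estimate gives $(1+c)S_k\subset S_{2k}$ for fixed $k$ and large $i$; see \cite[Ch.~3]{Gutierrez}. Hence $\psi_i$ and $D\psi_i$ are locally uniformly bounded in space and time. Suppose $D^2\psi_i$ has an eigenvalue $\mu\geq1$ at some point. Since $\tau\geq\tau_i/2$, the corresponding second derivative stays above $\mu/2$ on a segment of length $c\mu^{-1/2}$. The gradient bound then bounds $\mu$. Thus $D^2\psi_i$ is locally uniformly positive definite and bounded in $C^\beta$.

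A subsequence converges to a classical solution $\psi$ with constant right-hand side, which is smooth by Schauder theory. By the theorem of Guti\'errez and Huang, $\psi=\frac12|q|^2-c's$ with a constant $c'>0$. The difference $\psi_i-\psi$ solves a linear, locally uniformly parabolic equation with coefficients bounded in $C^\beta_{\rm loc}$ and right-hand side tending to zero in $C^\beta_{\rm loc}$. By the Schauder estimates, the seminorm of $D^2\psi_i$ on $\mathcal{Q}_2$ tends to zero. This contradicts the maximality of $\tau_i$ and proves the claim.

The eigenvalue argument above, now with $|D\phi|\leq R$, bounds $D^2\phi(0,t)$ for $t\geq T_{11}$. Since $\sigma_n\simeq1$, the principal curvatures are bounded above and below, and $h$ is bounded in the parabolic space $C^{2,\beta}$.

Suppose $h(\cdot,t)$ is bounded in $C^{k+2,\beta}$ for some $k\geq0$. Then $\partial K_t$ and $w_{K_t}$ are bounded in $C^{k+2,\beta}$, so $F(\cdot,t)$ is bounded in $C^{k+1,\beta}$. By interpolation with the H\"older continuity in time, $\n^{k+2}h$ and $\n^{k+1}F$ are H\"older continuous in space and time, with a smaller exponent. Differentiating the equation $k+1$ times and using the Schauder estimates, we bound $h(\cdot,t)$ in $C^{k+3,\beta'}$ on a slightly shorter time interval. The theorem follows by induction.
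\end{proof}

\section{Flow hypersurfaces}
\subsection{Short-time existence}
\begin{lemma}\label{short}
For smooth, strictly convex $K_0$, the flow \eqref{flow} has a unique smooth, strictly convex solution for a short time.
\end{lemma}
\begin{proof}
Let $k\geq1$, and let $c^{k,\beta}$ denote the little H\"older spaces on $\Sp$. For $h$ near $h_0$ in $c^{k+2,\beta}$, the map $Dh\circ(Dh_0)^{-1}:\partial K_0\to\partial K$ extends to a $C^{k+1,\beta}$ diffeomorphism between the complements. We may take the extension to depend affinely on $h$ and to be the identity far away. Pull back the Laplace equation in divergence form. By Schauder theory and the implicit function theorem, $h\mapsto g$ is a smooth map into $c^{k,\beta}$. Its derivative at $h_0$ in the direction $\varphi$ is
\[
\partial_\nu\dot w+D^2w(\nu,\varphi\nu+\n\varphi),
\]
where $\dot w$ is the decaying harmonic function with boundary values $-g\varphi$. This operator is bounded from $c^{k+1,\beta}$ to $c^{k,\beta}$.

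Hence the linearization of $h\mapsto-V$ at $h_0$ is a uniformly elliptic operator of second order plus a lower order perturbation. It generates an analytic semigroup on each $c^{k,\beta}$, with domain $c^{k+2,\beta}$. The local theory of fully nonlinear parabolic equations in continuous interpolation spaces \cite{Angenent}, \cite[Sec.~8.4]{Lunardi} gives a unique solution in $C([0,t_k];c^{k+2,\beta})\cap C^1([0,t_k];c^{k,\beta})$ for some $t_k>0$. These solutions agree for different $k$. By the bootstrap argument at the end of Section \ref{sec:reg}, the solution for $k=1$ is smooth for positive times. It is therefore smooth on $[0,t_1]$.
\end{proof}

\subsection{Non-collapsing}
When the origin is interior to $K$, define the scale-invariant entropy
\[
\mathcal{E}(K)=\int_{\Sp}f\log h\,d\theta-\frac{\int_{\Sp}f\,d\theta}{n-1}\log\capa(K).
\]
Its monotonicity was observed in \cite{CF1,CF2}.

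\begin{lemma}\label{entropy}
Along \eqref{flow} we have $\frac d{dt}\mathcal{E}\leq0$, with equality only if $V/h$ is constant.
\end{lemma}
\begin{proof}
By \eqref{hadamard} and the Cauchy--Schwarz inequality,
\[
\frac d{dt}\mathcal{E}=-\int_{\Sp}\frac{fV}h\,d\theta+\frac{\big(\int_{\Sp}f\,d\theta\big)^2}{\int_{\Sp}\frac{fh}V\,d\theta}\leq0.\qedhere
\]
\end{proof}

A convex set of dimension $n$ has positive capacity, so the entropy does not prevent the bodies from becoming flat. As in the discrete setting of \cite{CF2}, what prevents this is that a thin body moves slowly in its thin direction.

\begin{lemma}\label{thin}
Suppose that for $t\in[t_0,t_1)$ the bodies $K_t$ have diameter at most $D$ and contain the disk $B^n_{2\rho}\times\{0\}$. There is $\ep_0>0$, depending only on $n,f,D,\rho$ and an upper bound for $t_1-t_0$, such that for $0<\ep\leq\ep_0$,
\[
2\ep e_{n+1}\in K_{t_0}\quad\Rightarrow\quad\tfrac\ep2e_{n+1}\in K_t\quad\forall t\in[t_0,t_1).
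\]
\end{lemma}
\begin{proof}
For $x\in\partial K_t$, the body $K_t$ lies in a half-ball of radius $D$ centered at $x$. Comparison with the potential of this half-ball gives $g\geq c_n/D$. Over $\bar B^n_\rho$, the upper part of $\partial K_t$ is the graph of a smooth concave function $U\geq0$, and
\[
-\partial_tU=V\sqrt{1+|DU|^2}\leq C\det(-D^2U).
\]
Consider
\[
\underline U=\ep(1-|y|^2/\rho^2)-C_0\ep^n(t-t_0),\quad C_0>C(2/\rho^2)^n.
\]
We have $U>\underline U$ on the parabolic boundary. At a first interior touching point we would have
\[
C_0\ep^n\leq-\partial_tU\leq C(2\ep/\rho^2)^n,
\]
which is impossible. Since $n\geq2$, it follows that $U(0,t)\geq\ep/2$ for small $\ep$.
\end{proof}

\subsection{Proofs}
We use that capacity is upper semicontinuous on compact convex sets, and that it vanishes on those of dimension at most $n-1$.

\begin{proof}[Proof of Theorem \ref{main1}]
Let $[0,T^*)$ be the maximal interval of existence given by Lemma \ref{short}. Then $T^*\leq T$. The bodies are strictly nested, and we put $K_*=\bigcap_tK_t$.

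Suppose $K_*$ has an interior point, and take it as the origin. Since $V>0$, Assumption \ref{assum} holds for any choice of the times $T_j$, with some $d>0$. By Theorem \ref{apriori}, $K_t$ converges smoothly to a smooth, strictly convex body. Lemma \ref{short} then extends the solution beyond $T^*$, a contradiction.

Suppose $K_*$ contains a segment, and take its midpoint as the origin. Then $\int f\log h\,d\theta$ is bounded below. By Lemma \ref{entropy}, $\capa(K_t)$ is bounded away from zero. Hence $K_*$ has dimension $n$ and contains an $n$-dimensional disk. This disk lies in the interior of $K_0$. By Lemma \ref{thin}, $K_*$ has non-empty interior, which was just excluded.

Thus $K_*$ is a point. Then $\capa(K_t)\to0$, and so $T^*=T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
By uniqueness, all $K_t$ are origin-symmetric. If $x\in\tilde K_t$, then $h_{\tilde K_t}\geq|\langle x,\cdot\rangle|$. Since $\capa(\tilde K_t)$ is constant, Lemma \ref{entropy} gives $\tilde K_t\subset B_{R_0}$ for some $R_0$. Moreover, there is $\rho>0$ such that each $\tilde K_t$ contains an $n$-dimensional disk of radius $16\rho$ centered at the origin. Otherwise, by John's theorem, a sequence of these bodies would converge to a set of dimension at most $n-1$.

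Next we bound the inradius. Note that \eqref{flow} is invariant under scaling space by $\mu$ and time by $\mu^{n-1}$. Let $\lambda(t_k)=8^{-k}$, and let $r_k$ be the inradius of $\tilde K_{t_k}$. The solution $8^kK_t$, $t\in[t_k,t_{k+1}]$, runs for a rescaled time at most $T$, lies in $B_{R_0}$, and contains a fixed centered disk of radius $2\rho$. Apply Lemma \ref{thin} with $\ep=\min\{r_k/2,\ep_0\}$. The body $8^kK_{t_{k+1}}$ then contains a double cone of inradius at least $\frac12\min\{\ep/2,2\rho\}$. Therefore
\[
r_{k+1}\geq\min\{r_k,2\ep_0,8\rho\}.
\]
It follows that $B_{r_0}\subset\tilde K_t\subset B_{R_0}$ for all $t$ and some $r_0>0$.

Given $t$ close to $T$, choose times $T_j$ and $T^*$ with
\[
\lambda(T_j)=(2R_0/r_0)^{12-j}\lambda(t),\quad\lambda(T^*)=\tfrac12\lambda(t),
\]
and rescale the solution by the factor $1/\lambda(t)$. Assumption \ref{assum} then holds with constants independent of $t$. By Theorem \ref{apriori}, the solution of \eqref{nf} is uniformly convex and bounded in every $C^k$.

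Along \eqref{nf} the entropy is monotone and bounded, and $\frac d{d\tau}\mathcal{E}$ is uniformly continuous. Hence $\frac d{d\tau}\mathcal{E}\to0$. By Lemma \ref{entropy}, $V/h$ is constant on every subsequential limit. In view of \eqref{hadamard}, each limit solves \eqref{logM} with $\zeta=(n-1)T$.

If $f$ is constant, then by \cite{CF1} every limit is a ball. Its center is the origin and its capacity is $\capa(K_0)$. So the limit is unique, and the whole flow converges.
\end{proof}

\end{document}
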